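\documentclass[a4paper, 12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\bsone}{\boldsymbol{1}}
\newcommand{\bsLambda}{\boldsymbol{\Lambda}}
\newcommand{\bsX}{\boldsymbol{X}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\Imag}{\mathrm{Im}}
\newcommand{\half}{\frac{1}{2}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}

\begin{document}

\begin{center}
    \Large{\textbf{Lax representation of the two-parameter hyperbolic
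    van Diejen dynamics via Lagrange interpolation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
We give a short and elementary proof of the Lax representation found by
Pusztai and G\"orbe for the hyperbolic van Diejen system with two coupling
parameters. Up to a permutation of its columns, their Lax matrix represents
a fixed involution in a Lagrange interpolation basis whose nodes are the
particle positions and their mirror images. Differentiating this basis, we
obtain the Lax equation with exactly their second matrix, for all admissible
couplings. The same argument covers the higher flows, so the involutivity of
the eigenvalues follows without scattering theory. The projection method is
also recovered in a few lines.
\end{abstract}

\renewcommand{\contentsname}{\large{Contents}}
\tableofcontents

\section{Introduction}
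\label{SECTION_Introduction}
The many-particle models of van Diejen \cite{vD_TMP, vD_JMP} are the $BC$-type
relatives of the Ruijsenaars--Schneider (RS) systems \cite{RS}. Their
integrability was established long before their equations of motion were
brought to Lax form. In the hyperbolic case, the first Lax pair with more than
one independent coupling is due to Pusztai and G\"orbe \cite{PG}, and it has
since led to action-angle variables and to self-duality \cite{Pusztai}. The
aim of the present paper is to give a simpler proof of their theorem.

Let us first specify the system. For a fixed $n \in \bN = \{1, 2, \dots\}$,
the phase space and its symplectic form are
\be
    P = \{ (\lambda, \theta) \in \bR^n \times \bR^n
        \mid \lambda_1 > \ldots > \lambda_n > 0 \},
    \qquad
    \omega = \sum_{a = 1}^n \dd \lambda_a \wedge \dd \theta_a .
\label{P}
\ee
The Hamiltonian vector field of $h \in C^\infty(P)$ is determined by
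$\omega(\bsX_h, \cdot) = \dd h$. Equivalently, $\bsX_h[f] = \{f, h\}$, where
$\{\lambda_a, \theta_b\} = \delta_{a, b}$. Given real coupling parameters with
\be
    \sin(\mu) \neq 0 \neq \sin(\nu),
\label{couplings}
\ee
the van Diejen Hamiltonian in question is
\be
    H = \sum_{a = 1}^n \cosh(\theta_a) u_a,
\label{H}
\ee
where
\be
    u_a = \left( 1 + \frac{\sin(\nu)^2}{\sinh(2 \lambda_a)^2} \right)^\half
        \prod_{b \neq a}
        \left( 1 + \frac{\sin(\mu)^2}{\sinh(\lambda_a - \lambda_b)^2}
        \right)^\half
        \left( 1 + \frac{\sin(\mu)^2}{\sinh(\lambda_a + \lambda_b)^2}
        \right)^\half .
\label{u}
\ee
The main result of \cite{PG}, Theorem 8 there, asserts that
$\bsX_H[L] = [L, B]$ for the explicit $2n \times 2n$ matrices recalled below
in \eqref{L} and \eqref{B}.

The original proof rests on five functional identities in the $n$ positions.
Three of them show that $L$ belongs to $U(n, n)$, and two more describe the
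motion of the vector from which $L$ is built. Each is obtained from Liouville's
theorem, after checking that several families of poles cancel. A different and
far more general approach is due to Chalykh \cite{Chalykh}, who constructs Lax
pairs for all the van Diejen couplings, and for the higher flows as well. He
starts from the commuting Cherednik operators of an affine Hecke algebra,
builds quantum Lax pairs, and passes to the classical limit. For generic
couplings, Chalykh and Ryan \cite{CR} integrate the dynamics on a character
variety attached to the double affine Hecke algebra of type $C^\vee C_n$.

The proof given here uses polynomial interpolation and the addition formulae
of the hyperbolic functions, and it imports no result from these papers. Its
starting point is that $L = S C$, where $C$ is a constant permutation matrix
and $S$ represents a \emph{constant} involution $T$ in a \emph{moving} basis.
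The five identities are thereby replaced by two short operator relations, in
one and in two variables, neither of which involves the number of particles.

The ingredients have well-known ancestors. Factorizing an $A$-type RS Lax
matrix through a position dependent change of basis is an idea of Hasegawa
\cite{Hasegawa}. Its Vandermonde version, and its use in finding the second
member of a Lax pair, are treated by Vasilyev and Zotov \cite{VZ}. Feh\'er and
Pusztai \cite{FP} showed that a gauge transformation turns the dynamical
$r$-matrix of the hyperbolic Calogero--Moser model into the constant
Cremmer--Gervais $r$-matrix. Our operator $\rho$ \eqref{rho} is a version of
the latter, realized on functions in the manner of \cite{SU, EH}. The operator
$T$ \eqref{T} is of the kind used by Noumi \cite{Noumi} for the boundary
generators of the affine Hecke algebra, and Lemma \ref{LEMMA_reflection} is a
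classical reflection equation, cf.\ \cite{Sklyanin}. Quantum reflection
matrices of Cremmer--Gervais type were obtained from such boundary operators
by Motegi \cite{Motegi}. Finally, for a single particle, Mostovskii and Zotov
\cite{MZ} relate the elliptic van Diejen model to a reflection equation with a
non-dynamical $r$-matrix. What we add is the interpolation formula
\eqref{T_psi} for the matrix of \cite{PG}, and the proof that results from it.

The paper is arranged as follows. Section \ref{SECTION_Preliminaries} contains
the two operator relations, and Section \ref{SECTION_Algebraic} translates them
into statements about $L$. The Lax representation is proved in Theorem
\ref{THEOREM_Lax}, simultaneously for all the Hamiltonians $\tr(L^m)/(2m)$.
Everything after that theorem is an application: we recover the projection
method in Theorem \ref{THEOREM_projection}, and the involutivity of the
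eigenvalues in Theorem \ref{THEOREM_involution}. Section
\ref{SECTION_Discussion} is devoted to some closing comments.

\section{Preliminaries on reflection operators}
\label{SECTION_Preliminaries}
The objects of this section do not depend on the point of the phase space.
Let $N = 2n$, and consider the $N$-dimensional complex vector space
\be
    V = \mathrm{span} \{ e^{(N - 1) w}, e^{(N - 3) w}, \dots, e^{-(N - 1) w} \}
\label{V}
\ee
of functions of $w \in \bC$. Its elements are the products of $e^{-(N - 1) w}$
with the polynomials in $e^{2w}$ of degree less than $N$, and they satisfy
$f(w + \ri \pi) = -f(w)$. We view the elements of $V \otimes V$ as functions
of two variables $(v, w)$.

The reflection $(\sigma f)(w) = f(-\ri \mu - w)$ preserves $V$. On meromorphic
functions we define its deformation
\be
    T = \alpha(w) \sigma + \beta(w),
    \qquad
    \alpha(w) = \frac{\sinh(\ri \nu + 2w)}{\sinh(\ri \mu + 2w)},
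    \quad
    \beta(w) = \frac{\ri \sin(\mu - \nu)}{\sinh(\ri \mu + 2w)}.
\label{T}
\ee
With the flip $(\Pi f)(v, w) = f(w, v)$, we also define the divided difference
operator
\be
    \rho = \coth(v - w) (1 - \Pi).
\label{rho}
\ee
It preserves $V \otimes V$, since
$\coth(v - w) = (e^{2v} + e^{2w}) / (e^{2v} - e^{2w})$ and every antisymmetric
polynomial in $e^{2v}$ and $e^{2w}$ is divisible by $e^{2v} - e^{2w}$.

\begin{LEMMA}
\label{LEMMA_T}
The operator $T$ satisfies $T^2 = 1$, and it preserves $V$.
\end{LEMMA}

\begin{proof}
Put $s = \ri \mu + 2w$ and $\delta = \ri (\mu - \nu)$. Then
$\alpha = \sinh(s - \delta) / \sinh(s)$ and $\beta = \sinh(\delta) / \sinh(s)$,
while $\sigma$ sends $s$ to $-s$. As $\beta$ is odd in $s$, the mixed terms of
$T^2$ cancel, leaving
\be
    T^2 = \frac{\sinh(s - \delta) \sinh(s + \delta) + \sinh(\delta)^2}
        {\sinh(s)^2} = 1.
\ee
For $f \in V$, the function $\sinh(s - \delta) \sigma f + \sinh(\delta) f$ is
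$e^{-(N + 1) w}$ times a polynomial in $e^{2w}$ of degree at most $N + 1$. It
vanishes whenever $s = \ri \pi j$ with an integer $j$, because at such a point
$\sigma f = (-1)^j f$ and $\sinh(s - \delta) = -(-1)^j \sinh(\delta)$. Since
$e^{2w} \sinh(s)$ is a quadratic polynomial in $e^{2w}$ with distinct non-zero
roots, division by $\sinh(s)$ gives $Tf \in V$.
\end{proof}

Let $T_1$ and $T_2$ denote the operator $T$ acting in the variables $v$ and
$w$, respectively. These two involutions commute, and $\Pi T_1 = T_2 \Pi$.

\begin{LEMMA}
\label{LEMMA_reflection}
We have $[T_1, [T_2, \rho]] = 0$.
\end{LEMMA}

\begin{proof}
Consider the operators of multiplication by
\be
    c = \coth(v - w), \quad
    \tilde{c} = \coth(\ri \mu + v + w), \quad
    h = \frac{\ri \sin(\mu - \nu)}{\sinh(v - w) \sinh(\ri \mu + v + w)}.
\ee
The reflection of $v$ turns $c$ into $-\tilde{c}$, and that of $w$ turns $c$
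into $\tilde{c}$. Both fix $h$, so $h$ commutes with $T_1$ and $T_2$. The
addition formula for $\sinh$ gives
$\beta(v)(c + \tilde{c}) = \beta(w)(c - \tilde{c}) = h$, whence
\be
    T_1 c = -\tilde{c} \, T_1 + h
    \quad \text{and} \quad
    T_2 c = \tilde{c} \, T_2 + h.
\ee
Therefore $T_1 c T_1 + T_2 c T_2 = h (T_1 + T_2)$. The right-hand side is
unchanged by the operations $A \mapsto T_1 A T_2$ and $A \mapsto T_1 T_2 A$.
Applying them to the left-hand side, we get
\be
    T_1 c T_1 + T_2 c T_2 = c T_1 T_2 + T_1 T_2 c = T_2 c T_1 + T_1 c T_2.
\ee
Thus both brackets vanish in the expansion
\be
\begin{split}
    [T_1, [T_2, \rho]]
    = {} & (c T_1 T_2 + T_1 T_2 c - T_2 c T_1 - T_1 c T_2) \\
    & - (c T_1 T_2 + T_1 T_2 c - T_1 c T_1 - T_2 c T_2) \Pi,
\end{split}
\ee
which proves the claim.
\end{proof}

\section{Algebraic structure of the Lax matrix}
\label{SECTION_Algebraic}
We now recall the Lax matrix of \cite{PG}. From here on, the indices $a, b$
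run from $1$ to $n$, and $j, k, l$ from $1$ to $N$. Let $k \mapsto k'$ be the
involution exchanging $a$ and $n + a$, and let $C$ be its permutation matrix,
$C_{k, l} = \delta_{k', l}$. We write
\be
    \Lambda_a = \lambda_a, \qquad
    \Lambda_{a'} = -\lambda_a, \qquad
    \Lambda_{kl} = \Lambda_k - \Lambda_l.
\ee
On $P$ the numbers $\Lambda_k$ are distinct, and the functions
\be
    z_k = -\frac{\sinh(\ri \nu + 2 \Lambda_k)}{\sinh(2 \Lambda_k)}
        \prod_{j \neq k, k'}
        \frac{\sinh(\ri \mu + \Lambda_{kj})}{\sinh(\Lambda_{kj})}
\label{z}
\ee
satisfy $z_{a'} = \bar{z}_a$ and $|z_a| = u_a$. Let $F$ be the column vector
with the non-zero components
\be
    F_a = e^{\theta_a / 2} u_a^{1/2},
    \qquad
    F_{a'} = e^{-\theta_a / 2} \bar{z}_a u_a^{-1/2},
\label{F}
\ee
so that $F_k \bar{F}_{k'} = z_k$ for all $k$. The Lax matrix is given by
\be
    L_{k, l}
    = \frac{\ri \sin(\mu) F_k \bar{F}_l + \ri \sin(\mu - \nu) C_{k, l}}
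        {\sinh(\ri \mu + \Lambda_{kl})}.
\label{L}
\ee
It is Hermitian with diagonal entries $|F_k|^2$, and so $H = \tr(L) / 2$.

\subsection{The matrix $L$ and the involution $T$}
At each point of $P$, let $\psi$ be the column vector formed by the functions
\be
    \psi_k(w) = F_k \prod_{j \neq k} \sinh(w - \Lambda_j) \in V.
\label{psi}
\ee
We have $\psi_k(\Lambda_l) = \delta_{k, l} \, g_l$, where
$g_l = F_l \prod_{j \neq l} \sinh(\Lambda_{lj}) \neq 0$. Hence the $\psi_k$
form a basis of $V$, and
\be
    f = \sum_l \frac{f(\Lambda_l)}{g_l} \psi_l
    \qquad (f \in V).
\label{Lagrange}
\ee
In the same way, an element of $V \otimes V$ is expanded in the basis
$\psi_k \otimes \psi_l$ by evaluating it at the pairs of nodes. Operators on
$V$ will act on $\psi$ componentwise.

\begin{PROPOSITION}
\label{PROPOSITION_S}
The matrix $S = L C$ satisfies
\be
    T \psi = S \psi.
\label{T_psi}
\ee
In particular, $S^2 = \bsone_N$, that is, $L^{-1} = C L C$.
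\end{PROPOSITION}

\begin{proof}
Since $N - 1$ is odd and the set of nodes is symmetric about the origin,
\be
    \psi_k(-\ri \mu - \Lambda_l)
    = -\frac{F_k}{\sinh(\ri \mu + \Lambda_k + \Lambda_l)}
        \prod_{j = 1}^N \sinh(\ri \mu + \Lambda_{lj}).
\ee
The factors with $j = l$ and $j = l'$ are $\ri \sin(\mu)$ and
$\sinh(\ri \mu + 2 \Lambda_l)$, so the definition \eqref{z} can be read as
\be
    -\alpha(\Lambda_l) \prod_{j = 1}^N \sinh(\ri \mu + \Lambda_{lj})
    = \ri \sin(\mu) z_l \prod_{j \neq l} \sinh(\Lambda_{lj})
    = \ri \sin(\mu) \bar{F}_{l'} \, g_l.
\ee
Consequently,
\be
    \frac{(T \psi_k)(\Lambda_l)}{g_l}
    = \frac{\ri \sin(\mu) F_k \bar{F}_{l'} + \ri \sin(\mu - \nu) \delta_{k, l}}
        {\sinh(\ri \mu + \Lambda_k + \Lambda_l)}
    = L_{k, l'} = S_{k, l}.
\ee
Both claims now follow from Lemma \ref{LEMMA_T} and \eqref{Lagrange}.
\end{proof}

\subsection{Matrices commuting with $S$}
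Next we express Lemma \ref{LEMMA_reflection} in the same basis. For $k \neq l$,
put
\be
    \gamma_{k, l} = \frac{F_k}{F_l \sinh(\Lambda_{kl})}.
\label{gamma}
\ee
The only factor of $\psi_k$ vanishing at $w = \Lambda_l$ is
$\sinh(w - \Lambda_l)$, and the product of the other factors takes the value
$-\gamma_{k, l} \, g_l$ there. Therefore
\be
    (\partial_w \psi_k)(\Lambda_l) = -\gamma_{k, l} \, g_l
    \quad \text{and} \quad
    (\dd \psi_k)(\Lambda_l) = \gamma_{k, l} \, g_l \, \dd \Lambda_l
    \qquad (k \neq l),
\label{psi_der}
\ee
where $\dd \psi_k$ is the exterior derivative on $P$, taken at fixed $w$. To
any $N \times N$ matrix $Y$ we assign the matrix $R(Y)$ with entries
\be
\begin{split}
    R(Y)_{k, k}
    & = \sum_{l \neq k}
        \big( \coth(\Lambda_{kl}) Y_{l, l} + \gamma_{l, k} Y_{k, l} \big), \\
    R(Y)_{k, l}
    & = \coth(\Lambda_{kl}) Y_{k, l} - \gamma_{k, l} Y_{l, l}
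    \qquad (k \neq l).
\end{split}
\label{R}
\ee

\begin{LEMMA}
\label{LEMMA_R}
If $Y = [S, A]$ for some matrix $A$, then $R(Y)$ commutes with $S$.
\end{LEMMA}

\begin{proof}
Clearly $\rho(\psi_k \otimes \psi_k) = 0$. For $k \neq l$, we evaluate
\be
    \rho(\psi_k \otimes \psi_l)(v, w)
    = \coth(v - w) \big( \psi_k(v) \psi_l(w) - \psi_l(v) \psi_k(w) \big)
\ee
at the pairs of nodes. At $(\Lambda_k, \Lambda_l)$ and at
$(\Lambda_l, \Lambda_k)$ the value is $\coth(\Lambda_{kl}) g_k g_l$. On the
diagonal $v = w$ the function equals
$\psi_l \partial_w \psi_k - \psi_k \partial_w \psi_l$, which by
\eqref{psi_der} is $-\gamma_{k, l} \, g_l^2$ at $\Lambda_l$ and
$\gamma_{l, k} \, g_k^2$ at $\Lambda_k$. All the remaining values are zero.
Thus $\rho(\psi \otimes \psi) = r (\psi \otimes \psi)$, where, in terms of the
elementary matrices $e_{k, l}$,
\be
    r = \sum_{k \neq l} \Big(
        \coth(\Lambda_{kl})
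            (e_{k, k} \otimes e_{l, l} + e_{k, l} \otimes e_{l, k})
        - \gamma_{k, l} \, e_{k, l} \otimes e_{l, l}
        + \gamma_{l, k} \, e_{k, k} \otimes e_{l, k} \Big).
\label{r}
\ee
Write $Y_1 = Y \otimes \bsone_N$ and $Y_2 = \bsone_N \otimes Y$, and let
$\tr_2$ be the trace over the second factor. Then \eqref{R} says that
$R(Y) = \tr_2(r Y_2)$.

By \eqref{T_psi}, the operators $T_1$ and $T_2$ act on $\psi \otimes \psi$ as
the matrices $S_1$ and $S_2$. This passage from operators to matrices reverses
the order of products, which leaves a double commutator unchanged. Lemma
\ref{LEMMA_reflection} therefore gives $[S_1, [S_2, r]] = 0$, and
\be
    0 = \tr_2 \big( [S_1, [S_2, r]] A_2 \big)
    = \big[ S, \tr_2 (r [A, S]_2) \big] = -[S, R(Y)],
\ee
as required.
\end{proof}

\section{Deriving the Lax equation}
\label{SECTION_Dynamics}
It takes no extra work to treat the whole family of real Hamiltonians
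\be
    H_m = \frac{1}{2m} \tr(L^m) \qquad (m \in \bN),
\label{H_m}
\ee
whose first member is $H_1 = H$. We fix $m$, denote the derivative along
$\bsX_{H_m}$ by a dot, and set
\be
    Y = \half (L^m - L^{-m}) = \half [S, C L^{m - 1}].
\label{Y}
\ee
The second equality comes from $C L C = L^{-1}$, which also shows that the
Hermitian matrix $Y$ obeys $Y_{k', l'} = -Y_{k, l}$. Let $Z$ and
$B_{\mfm^\perp}$ be the matrices with zero diagonal and with
\be
    Z_{k, l} = \frac{Y_{k, l}}{\sinh(\Lambda_{kl})},
    \qquad
    (B_{\mfm^\perp})_{k, l} = -\coth(\Lambda_{kl}) Y_{k, l}
    \qquad (k \neq l).
\label{Z}
\ee
Both are anti-Hermitian and commute with $C$. Note also that
\be
    \sum_{l \neq k} \gamma_{l, k} Y_{k, l} = -\frac{(Z F)_k}{F_k}.
\label{ZF}
\ee
Finally, define
\be
    B = \diag(\cM_1, \dots, \cM_n, \cM_1, \dots, \cM_n) + B_{\mfm^\perp},
    \qquad
    \cM_a = \frac{\ri}{F_a} \Imag ((Z F)_a).
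\label{B}
\ee
For $m = 1$ this is precisely the matrix $B$ of \cite{PG}. (Our $Y$ includes
its diagonal part, which is denoted there by $D$.)

\subsection{Equations of motion}
By \eqref{Lagrange}, the variation of the basis has the form
$\dd \psi = \Omega \psi$, where $\Omega$ is the matrix of $1$-forms
$\Omega_{k, l} = (\dd \psi_k)(\Lambda_l) / g_l$. From the logarithmic
derivative of \eqref{psi}, and from \eqref{psi_der}, we find
\be
    \Omega_{k, k}
    = \frac{\dd F_k}{F_k} - \sum_{l \neq k} \coth(\Lambda_{kl}) \dd \Lambda_l,
    \qquad
    \Omega_{k, l} = \gamma_{k, l} \, \dd \Lambda_l
    \quad (k \neq l).
\label{Omega}
\ee
Since $T$ is constant on $P$, differentiating \eqref{T_psi} yields
$\Omega S \psi = (\dd S + S \Omega) \psi$, that is,
\be
    \dd S = [\Omega, S].
\label{dS}
\ee
So $S$ evolves by conjugation along \emph{every} vector field. To obtain a Lax
equation for $L = S C$, we must show that along $\bsX_{H_m}$ the generator can
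be chosen to commute with $C$. Hamilton's equations enter through the next
statement.

\begin{LEMMA}
\label{LEMMA_motion}
We have $\dot{\Lambda}_k = Y_{k, k}$, and the diagonal matrix $\Delta$ with
entries
\be
    \Delta_k = \frac{(Z F)_k - \dot{F}_k}{F_k}
\label{Delta}
\ee
commutes with $C$.
\end{LEMMA}

\begin{proof}
We express both $\omega$ and $\dd H_m$ in terms of $\dd \Lambda_k$ and
$\dd F_k$. Since $F_a / F_{a'} = e^{\theta_a} z_a / |z_a|$,
\be
    \eta_a := \frac{\dd F_a}{F_a} - \frac{\dd F_{a'}}{F_{a'}}
    = \dd \theta_a + \ri \, \Imag \frac{\dd z_a}{z_a}.
\label{eta}
\ee
As $z_a$ depends only on $\lambda$, the $2n$ forms $\dd \lambda_a$, $\eta_a$
are linearly independent over $\bC$. For $b \neq a$, the coefficient of
$\dd \lambda_b$ in $\Imag(\dd z_a / z_a)$ is
$\chi(\lambda_a + \lambda_b) - \chi(\lambda_a - \lambda_b)$, where
$\chi(x) = \Imag \coth(\ri \mu + x)$ is an even function of $x \in \bR$. This
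coefficient is symmetric in $a$ and $b$, so
\be
    \omega = \sum_a \dd \lambda_a \wedge \eta_a
    = \sum_k \dd \Lambda_k \wedge \frac{\dd F_k}{F_k}.
\label{omega_F}
\ee

On the other hand, \eqref{dS} and \eqref{Y} give
$\dd H_m = \half \tr([\Omega, S] C L^{m - 1}) = \tr(\Omega Y)$. Upon inserting
\eqref{Omega}, the sum
$\sum_{k \neq l} Y_{k, k} \coth(\Lambda_{kl}) \dd \Lambda_l$ drops out, because
its terms change sign under $(k, l) \mapsto (k', l')$. In view of \eqref{ZF},
what remains is
\be
    \dd H_m
    = \sum_k \frac{Y_{k, k} \, \dd F_k - (Z F)_k \, \dd \Lambda_k}{F_k}.
\label{dH}
\ee
Combining \eqref{omega_F} and \eqref{dH}, we obtain
\be
    0 = \omega(\bsX_{H_m}, \cdot) - \dd H_m
    = \sum_a \Big( (\dot{\lambda}_a - Y_{a, a}) \eta_a
        + (\Delta_a - \Delta_{a'}) \dd \lambda_a \Big).
\ee
Hence $\dot{\lambda}_a = Y_{a, a} = -Y_{a', a'}$ and $\Delta_a = \Delta_{a'}$.
\end{proof}

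\subsection{Lax form of the flows}
We can now prove the main theorem.

\begin{THEOREM}
\label{THEOREM_Lax}
For all couplings satisfying \eqref{couplings} and all $m \in \bN$, the
matrices $L$ \eqref{L} and $B$ \eqref{B} obey
\be
    \bsX_{H_m}[L] = [L, B]
\label{Lax}
\ee
on the whole of $P$. In particular, the case $m = 1$ is a Lax representation
of the van Diejen system \eqref{H}.
\end{THEOREM}

\begin{proof}
Evaluate \eqref{Omega} on $\bsX_{H_m}$ and add \eqref{R}. Since
$\dot{\Lambda}_l = Y_{l, l}$, the terms containing $Y_{l, l}$ cancel. The
off-diagonal entries that remain are $\coth(\Lambda_{kl}) Y_{k, l}$, and by
\eqref{ZF} the diagonal ones are $-\Delta_k$. In other words,
\be
    \Omega(\bsX_{H_m}) + R(Y) = -(\Delta + B_{\mfm^\perp}).
\label{key}
\ee
By \eqref{Y} and Lemma \ref{LEMMA_R}, the matrix $R(Y)$ commutes with $S$.
Thus \eqref{dS} becomes $\dot{S} = [S, \Delta + B_{\mfm^\perp}]$. As $\Delta$
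and $B_{\mfm^\perp}$ commute with $C$, it follows that
\be
    \dot{L} = [L, \Delta + B_{\mfm^\perp}]
    = [L, \ri \, \Imag(\Delta) + B_{\mfm^\perp}] + [L, \Real(\Delta)].
\label{Lax_Delta}
\ee
The last commutator is anti-Hermitian, whereas $\dot{L}$ and the other
commutator on the right are Hermitian. Hence $[L, \Real(\Delta)] = 0$.
Finally, $F_a$ is real, so \eqref{Delta} gives
$\ri \, \Imag(\Delta_{a'}) = \ri \, \Imag(\Delta_a) = \cM_a$. Therefore
$\ri \, \Imag(\Delta) + B_{\mfm^\perp} = B$.
\end{proof}

\subsection{Projection method}
As a first application, we derive the solution algorithm of
\cite[Theorem 12]{PG}. Take $m = 1$, and put
\be
    \bsLambda = \diag(\Lambda_1, \dots, \Lambda_N),
    \qquad
    E = e^{2 \bsLambda}.
\label{E}
\ee
The flow of $H$ is complete, by the same energy estimate as in \cite{PG}.
Indeed, $\cosh(\theta_a)$, $|\dot{\lambda}_a| = |\sinh(\theta_a)| u_a$ and
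every factor in \eqref{u} are bounded by the conserved quantity $H$. Thus, on
a bounded time interval, a trajectory stays in a compact subset of $P$.

\begin{THEOREM}
\label{THEOREM_projection}
Along any trajectory of the system \eqref{H}, for all $t \in \bR$ we have
\be
    \{ e^{\pm 2 \lambda_a(t)} \mid 1 \leq a \leq n \}
    = \mathrm{Spec}
    \big( e^{\bsLambda(0)} e^{t (L(0) - L(0)^{-1})} e^{\bsLambda(0)} \big).
\ee
\end{THEOREM}

\begin{proof}
We have $\dot{E}_{k, k} = 2 e^{2 \Lambda_k} Y_{k, k}$, and
$[B, E]_{k, l} = (e^{2 \Lambda_k} + e^{2 \Lambda_l}) Y_{k, l}$ for $k \neq l$.
Hence
\be
    \dot{E} + [B, E] = Y E + E Y.
\ee
Let $U(t)$ solve the linear equation $\dot{U} = U B$ with $U(0) = \bsone_N$.
By Theorem \ref{THEOREM_Lax}, the matrix $U L U^{-1}$ is constant, and so
$U Y U^{-1} = Y(0)$. Therefore $A = U E U^{-1}$ satisfies
$\dot{A} = Y(0) A + A Y(0)$, which gives
$A(t) = e^{t Y(0)} e^{2 \bsLambda(0)} e^{t Y(0)}$. This matrix is similar to
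$e^{\bsLambda(0)} e^{2 t Y(0)} e^{\bsLambda(0)}$.
\end{proof}

\section{Eigenvalues of the Lax matrix}
\label{SECTION_Spectral}
In \cite[Theorem 15]{PG}, the involutivity of the eigenvalues of $L$ is deduced
from the large time behaviour of the trajectories and the commutativity of van
Diejen's Hamiltonians. With all the flows in Lax form, it becomes immediate.
To know that the eigenvalues are smooth on the whole of $P$, we first reprove
the regularity result \cite[Lemma 4]{PG}, starting from the same commutation
relation as the original argument.

\begin{LEMMA}
\label{LEMMA_regularity}
The matrix $L$ is positive definite. If $\sin(2 \mu - \nu) \neq 0$, then its
spectrum is simple at every point of $P$.
\end{LEMMA}

\begin{proof}
The matrix $L$ is Hermitian and invertible on the connected set $P$, and
$L(s \lambda, 0) \to \bsone_N$ as $s \to \infty$. This proves positivity. With
$f = e^{\bsLambda} F$, the definition \eqref{L} is equivalent to
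\be
    e^{\ri \mu} E L - e^{-\ri \mu} L E
    = 2 \ri \sin(\mu) f f^* + 2 \ri \sin(\mu - \nu) C.
\ee
A multiple eigenvalue $y$ of $L$ has an eigenvector $\xi$ with $f^* \xi = 0$,
for which
\be
    (e^{\ri \mu} y - e^{-\ri \mu} L) E \xi = 2 \ri \sin(\mu - \nu) C \xi.
\ee
The matrix in parentheses is invertible, as $y > 0$, $L > 0$ and
$\sin(\mu) \neq 0$. Since $L C \xi = y^{-1} C \xi$, we infer that
\be
    E \xi = \kappa C \xi,
    \qquad
    \kappa = \frac{2 \ri \sin(\mu - \nu)}{e^{\ri \mu} y - e^{-\ri \mu} y^{-1}}.
\ee
Because $\xi^* E \xi > 0$, the eigenvectors $\xi$ and $C \xi$ of $L$ are not
orthogonal. This forces $y = 1$, and so
$\kappa = \sin(\mu - \nu) / \sin(\mu)$. But $(C E)^2 = \bsone_N$ implies
$\kappa^2 = 1$, that is, $\sin(\nu) \sin(2 \mu - \nu) = 0$, contrary to our
assumptions.
\end{proof}

\begin{THEOREM}
\label{THEOREM_involution}
Under \eqref{couplings}, the functions $H_m$ $(m \in \bN)$ Poisson commute.
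If in addition $\sin(2 \mu - \nu) \neq 0$, then the eigenvalues of $L$ are
smooth functions on $P$ in involution.
\end{THEOREM}

\begin{proof}
For $p, m \in \bN$, Theorem \ref{THEOREM_Lax} gives
$\{H_p, H_m\} = \half \tr(L^{p - 1} [L, B]) = 0$. A simple eigenvalue of $L$ is
locally a smooth function of $H_1, \dots, H_N$, so the second claim follows
from Lemma \ref{LEMMA_regularity}.
\end{proof}

\section{Discussion}
\label{SECTION_Discussion}
We have derived the Lax pair of \cite{PG} from the relation $T \psi = L C \psi$.
The second matrix, which was originally guessed from the rational model, need
not be known in advance. According to \eqref{key}, it is what remains of the
derivative of the interpolation basis after a correction by a matrix commuting
with $L C$. The projection method and the involutivity of the eigenvalues came
as short corollaries. We have not revisited the temporal asymptotics, or the
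linear relation between the characteristic polynomial of $L$ and van Diejen's
commuting family \cite[Lemmas 13 and 14]{PG}; neither is used above.

It is natural to ask how far this elementary method extends. In the description
of the five-parameter system in \cite{CR}, the part of $L$ is played by a
product of two matrices, each obeying a quadratic equation. One may try to
realize the two factors as constant operators in two interpolation bases, in
the hope of obtaining explicit Lax partners for the general hyperbolic model.
Replacing $V$ \eqref{V} with a space of theta functions would be the
corresponding step toward the elliptic case. We leave both questions open.

\end{document}
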